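# Cut-and-paste invariance of higher signatures of foliations beyond the spectral gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leichtnam and Piazza proved that the Baum–Connes higher signatures of foliated bundles are cut-and-paste invariant under three hypotheses: the leaves are spin, the middle-degree Laplacian of the cutting hypersurface is invertible, and the assembly map is rationally injective. We remove the first hypothesis and replace the second by the absence of spectrum in a single interval. The signature index classes then agree integrally, over any Hausdorff étale groupoid. For products of degree-one classes and an invariant transverse measure, polynomial decay of the spectral density suffices, with no gap and no hypothesis on assembly. Finally, we show that the third hypothesis cannot be removed: invariance over $\Gamma\times\mathbb Z^2$ is equivalent to the strong Novikov conjecture for $\Gamma$.

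## 1. Introduction

### Setting

Let $G$ be a second countable Hausdorff étale groupoid whose unit space is a manifold $T$ with a $G$-invariant orientation. The case studied in [LP] is $G=T\rtimes\Gamma$, with $T$ closed and $\Gamma$ finitely generated. There $BG=(E\Gamma\times T)/\Gamma$ and $C_r^*G=C(T)\rtimes_r\Gamma$.

A *$G$-manifold* is a manifold $\hat X$ with a free, proper, cocompact $G$-action whose anchor map $\hat X\to T$ is a submersion, also on the boundary. Its fibres $\hat X_\theta$ are assumed invariantly oriented. The quotient $X=\hat X/G$ is a compact foliated manifold. It has a classifying map $r:X\to BG$, and $TX\cong\mathcal F\oplus r^*\tau$, where $\mathcal F$ is tangent to the leaves and $\tau\to BG$ is induced by the tangent bundle of $T$. Taking restricted holonomy groupoids for $G$ includes foliations that are not foliated bundles.

For closed $X$, the higher signatures are
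$$\operatorname{sign}(X;c)=\int_XL(TX)\cup r^*c,\qquad c\in H^*(BG;\mathbb Q).$$
If the leaves have even dimension, the leafwise signature operator has an index $\operatorname{Ind}D_X\in K_0(C_r^*G)$. We write $\mu:K_{*,\tau}(BG)\to K_*(C_r^*G)$ for the Baum–Connes assembly map.

Let $\hat M,\hat N$ be $G$-manifolds with boundary, with fibres of dimension $2m$. Let $\phi,\psi:\partial\hat M\to\partial\hat N$ be equivariant orientation-preserving diffeomorphisms over $T$. Put
$$\hat X_\phi=\hat M\cup_\phi\hat N^-,\qquad \hat X_\psi=\hat M\cup_\psi\hat N^-,\qquad \hat F=\partial\hat M,\qquad f=\psi^{-1}\phi .$$

Fix an invariant fibrewise metric $g$ on $\hat F$. On $p$-forms let $\star=i^m(-1)^{p(p+1)/2}*$. Then $\star=\star^*=\star^{-1}$ and $d^*=\star d\star$. Our hypotheses concern the self-adjoint operators
$$b_\theta=\star d\quad\text{on }L^2\Omega^{m-1}(\hat F_\theta).$$
Thus $b^2=d^*d$, and $b$ is the curl operator when $m=2$. Let $\operatorname{Spec}b$ be the closure of the union of the spectra of the $b_\theta$.

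### Previous results

The following two conditions have been used. The first implies the second.

* **(L)** The Laplacians on $L^2\Omega^{m-1}(\hat F_\theta)$ are invertible, uniformly in $\theta$.
* **(G)** $\operatorname{Spec}b\cap(-\varepsilon,\varepsilon)\subset\{0\}$ for some $\varepsilon>0$.

For $T$ a point, Leichtnam, Lott and Piazza [LLP] proved invariance of the higher signatures under (G) for hyperbolic and virtually nilpotent groups. Leichtnam, Lück and Kreck [LLK] proved that (G) implies equality of the $C^*$-algebraic signatures, and hence of all higher signatures if $\mu$ is rationally injective.

For foliated bundles, the best result I know is that of Leichtnam and Piazza [LP]. Under (L), the two index classes agree *rationally*. If moreover the leaves have invariant spin structures and $\mu$ is rationally injective, all higher signatures agree.

Some special invariants need no spectral hypothesis. Examples are signatures of flat Hermitian bundles (see [Lu], [MTW]) and the measured signature (see [An], [AW]).

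### New results

Let $K\ge1$ be the least constant such that $K^{-1}\|\omega\|^2\le\|f^*\omega\|^2\le K\|\omega\|^2$ for all $\theta$ and all $\omega\in L^2\Omega^{m-1}(\hat F_\theta)$. Consider the condition

* **(W)** For some real $\lambda\ne0$, $\operatorname{Spec}b$ does not meet $\lambda\cdot[K^{-1/2},K^{1/2}]$.

This holds for every $f$ if the spectrum has a gap on just *one side* of zero. If $f$ is an isometry, it says only that $\operatorname{Spec}b\neq\mathbb R$. It is strictly weaker than (G), even when $T$ is a point (Example 3.2).

**Theorem A.** *Assume (W). Then*
$$\operatorname{Ind}D_{X_\phi}=\operatorname{Ind}D_{X_\psi}\quad\text{in }K_0(C_r^*G).$$
*If $\mu$ is rationally injective in degree $0$, then $\operatorname{sign}(X_\phi;c)=\operatorname{sign}(X_\psi;c)$ for all $c\in H^*(BG;\mathbb Q)$. No spin structure is needed.*

The Godbillon–Vey signature depends only on the index class [LP, §7]. So it is invariant under (W) with no assumption on $\mu$.

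The next theorem allows $\operatorname{Spec}b=\mathbb R$. Let $G=T\rtimes\Gamma$ be as in [LP], and let $\nu$ be an invariant probability measure on $T$. A positive equivariant family of fibrewise operators has the trace
$$\operatorname{tr}_\nu R=\int_T\operatorname{Tr}(1_\Omega R_\theta1_\Omega)\,d\nu(\theta),$$
where $\Omega$ is a fundamental domain. Put $\mathcal N(I)=\operatorname{tr}_\nu1_I(b)$ for $I\subset\mathbb R\setminus\{0\}$. Also put
$$\operatorname{sign}_\nu(X;a)=\langle L(\mathcal F)\cup r^*a,\,C_\nu\rangle,$$
where $C_\nu\in H_{2m}(X;\mathbb R)$ is the Ruelle–Sullivan class. For $T$ a point this is Novikov's higher signature.

**Theorem B.** *Let $a=a_1\cup\dots\cup a_k$ with $a_j\in H^1(\Gamma;\mathbb R)$. Let $J\subset(0,\infty)$ be a compact interval whose interior contains $[K^{-1/2},K^{1/2}]$. There is a constant $C$ such that*
$$|\operatorname{sign}_\nu(X_\phi;a)-\operatorname{sign}_\nu(X_\psi;a)|\le C|\lambda|^{-k}\,\mathcal N(\lambda J)\qquad(0<|\lambda|\le1).$$
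*In particular, the two numbers agree if $\liminf_{\lambda\downarrow0}\lambda^{-k}\mathcal N((0,\lambda])=0$.*

*If $f$ is an isometry, the exponent $k$ can be replaced by $k-1$ in both statements. The exponent $k-1$ is sharp for every even $k\geq2$.*

Thus a Novikov–Shubin exponent of $b$ greater than $k$ suffices, for any $\Gamma$. I do not know whether $k-1$ also works for non-isometric $f$.

**Theorem C.** *Let $T$ be a point and $\Gamma$ a finitely generated group. The following are equivalent.*

1. *$\mu:K_*(B\Gamma)\to K_*(C_r^*\Gamma)$ is rationally injective.*
2. *Over $\Gamma\times\mathbb Z^2$, every regluing satisfying (W) preserves all higher signatures.*
3. *Over $\Gamma\times\mathbb Z^2$, every regluing satisfying (L), with $X_\phi$ and $X_\psi$ spin, preserves all higher signatures.*

A finitely generated group violating (1) has been announced by OpenAI; see the account in [O, §9.4.2]. Granting that announcement, Theorem C shows that the main theorem of [LP] is false without its assembly hypothesis. None of our proofs uses the announcement.

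**Sources of the methods.** The involution $\alpha$ in §3 is a local version of the one used for symmetric spectral sections in [LP]; see also [LLP]. The twisting in §4 combines Lusztig's family [Lu] with the Vafa–Witten–Gromov idea of bounding an index by a spectral count [Gr]. The approximation in §5 follows an idea used in [FW] and [HRS] to construct spaces without zero in the spectrum.

## 2. Reduction to a mapping torus

Let $X$ be closed, with leaves of dimension $2m$. The total space of $\mathcal F$, the signature symbol and the map to $BG$ form a geometric cycle $\Delta(X)\in K_{0,\tau}(BG)$. This needs no spin structure. Indeed, the sum of the tangent bundle of that total space and the pullback of $\tau$ is the pullback of the complex bundle $(\mathcal F\oplus r^*\tau)\otimes\mathbb C$.

We use the following standard facts ([CS], [Co, II.8–II.10]).

**(I1)** $\mu\Delta(X)=\operatorname{Ind}D_X$. The index of a fibrewise elliptic operator depends only on its symbol class, and is additive.

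**(I2)** The Chern character of $\Delta(X)$, followed by the Thom isomorphism, is
$$\pm\operatorname{Td}(\tau\otimes\mathbb C)\cap r_*\Big(\sum_j2^{m-2j}L_j(\mathcal F)\cap[X]\Big).$$

**(I3)** $\Delta(X)=0$ if $\hat X$ bounds a $G$-manifold. The cycle then bounds the cycle given by the odd signature symbol.

**(I4)** Let $\mathbf P$ be an odd, self-adjoint, invariant, fibrewise elliptic first-order operator. If $\mathbf P_\theta^2\ge c>0$ for all $\theta$, then its index is zero. This holds because the $\mathbf P_\theta$ are the localizations of $\mathbf P$ at the regular representations, which are jointly faithful on $C_r^*G$.

Let
$$\hat Y=(\hat F\times\mathbb R)/\big((x,t+1)\sim(f(x),t)\big)$$
be the mapping torus. As in [LLK, §1], glue $\hat M\times[0,3]$ to $\hat N^-\times[0,3]$ by $\phi$ over $[0,1]$ and by $\psi$ over $[2,3]$. Smooth the corners using invariant fibrewise collars. The resulting $G$-manifold has boundary $\hat X_\phi\sqcup-\hat X_\psi\sqcup\pm\hat Y$. By (I3),
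$$\Delta(X_\phi)-\Delta(X_\psi)=\pm\Delta(Y).\tag{2.1}$$
By Stokes' theorem, the same relation holds for $\operatorname{sign}(\cdot;c)$ and $\operatorname{sign}_\nu(\cdot;a)$.

**Example 2.1.** Let $\hat V\to V$ be a $\Gamma$-covering of a closed oriented $(2m-1)$-manifold. Over $\Gamma\times\mathbb Z$, take $\hat M=\hat N=\hat V\times\mathbb Z\times[0,1]$. Let $\phi$ be the identity. Let $\psi$ be the identity at one end and the unit shift of $\mathbb Z$ at the other. Then $f$ is an isometry, and both $X_\phi$ and $X_\psi$ are $V\times S^1$.

The classifying map of $X_\phi$ extends over $V\times D^2$, so its higher signatures vanish. On the other hand,
$$r_*(L(X_\psi)\cap[X_\psi])=\pm\, r_*(L(V)\cap[V])\times[S^1].$$

## 3. The main estimate and Theorem A

### Metrics

Write $f^*g=g(S\cdot,\cdot)$. Choose a smooth nondecreasing $\rho:[0,1]\to[0,1]$ that equals $0$ near $0$, equals $1$ near $1$, and has $\rho(\frac12)=\frac12$. Put $g_t=g(S^{\rho(t)}\cdot,\cdot)$ for $t\in[0,1]$, and extend by $g_{t+1}=f^*g_t$. Then $dt^2+g_t$ is an invariant fibrewise metric on $\hat Y$.

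Write the $L^2$ inner product of $g_t$ on forms as $\langle\cdot,\cdot\rangle_t=\langle H_t\cdot,\cdot\rangle_0$, with norm $|\cdot|_t$. Here $H_t$ is a positive, degree-preserving bundle map, and
$$\star_t=\star H_t=H_t^{-1}\star .$$

Diagonalizing $S$ shows that $H_t=H_1^{\rho(t)}$ for $t\in[0,1]$. For $t\in[-1,0]$, the map $f^*$ conjugates $H_t$ to $H_1^{-1}H_{t+1}=H_1^{\rho(t+1)-1}$. By the definition of $K$, we have $K^{-1}\le H_1\le K$ in degree $m-1$. Therefore
$$K^{-1/2}\le H_t\le K^{1/2}\quad\text{on $(m-1)$-forms, for }|t|\le\tfrac12.\tag{3.1}$$

### Operators

Let $\Lambda\to\hat Y$ be the bundle of complex forms along the fibres of $\hat F$ whose degree satisfies $p\equiv m-1\pmod 2$. Its sections over $\hat Y_\theta$ are families $s(t)$ of forms on $\hat F_\theta$ with $s(t+1)=f^*s(t)$. We use the two equivalent norms
$$\|s\|^2=\int_{-1/2}^{1/2}|s(t)|_t^2\,dt,\qquad\|s\|_0^2=\int_{-1/2}^{1/2}|s(t)|_0^2\,dt.$$
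Adjoints refer to the first norm unless stated otherwise. Define
$$B=\star_td+d\star_t,\qquad Z=\star_t\dot\star_t=H_t^{-1}\dot H_t,\qquad\nabla=\partial_t+\tfrac12Z .$$
Let $\alpha$ be $+1$ in degrees $p\le m-1$ and $-1$ in degrees $p\ge m+1$.

The operator $B$ is the odd signature operator. The bundle map $Z$ is self-adjoint and preserves degree. It anticommutes with $\star_t$, as one sees by differentiating $\star_t^2=1$. It follows that $\nabla$ is skew-symmetric and commutes with $\star_t$ and $\alpha$.

For $\epsilon>0$ and $\lambda\neq0$ put
$$A=\lambda^{-1}B-\alpha,\qquad P^\pm=\pm\epsilon\nabla+A,\qquad\mathbf P=\begin{pmatrix}0&P^-\\P^+&0\end{pmatrix}.$$
The symmetric first-order operators in this paper have bounded symbols on complete manifolds. They are therefore essentially self-adjoint on compactly supported smooth sections [Ch].

Up to bundle isomorphisms, $D_Y^+$ has the symbol of $\partial_t\pm B$ acting on forms of both parities along $\hat F$ [APS, §4]. The involution $\star_t$ commutes with $B$ and exchanges the parities. So the symbol classes satisfy
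$$[\sigma(D_Y^+)]=\pm2[\sigma(P^+)].\tag{3.2}$$

Fix a compact interval $J\subset(0,\infty)$ whose interior contains $[K^{-1/2},K^{1/2}]$. Let $E=1_{\lambda J}(b)$, extended by zero to the other degrees. It acts on each $s(t)$ with $|t|\le\frac12$. It is defined using the fixed metric $g$, so it does not depend on $t$.

**Proposition 3.1.** *There are $\epsilon\in(0,1]$ and $C_1$, independent of $\lambda$ and $\theta$, such that all compactly supported smooth sections satisfy*
$$\|s\|^2+\|\partial_ts\|^2\le C_1\big(\|\mathbf Ps\|^2+\|Es\|^2\big).\tag{3.3}$$
*If $f$ is an isometry, $\epsilon$ and $C_1$ depend only on $J$.*

*Proof.* **Step 1: the square of $A$.** Fix $t\in[-\frac12,\frac12]$. Let $b_t$ be $\star_td=H_t^{-1}b$ in degree $m-1$ and zero in the other degrees. Put $B'=B-b_t$.

The operator $d\star_t$ sends degree $p$ to $2m-p$, and $\star_td$ sends degree $p$ to $2m-2-p$. Hence $B'$ anticommutes with $\alpha$, while $\alpha b_t=b_t\alpha=b_t$. The same degree count and $d^2=0$ give $B'b_t=b_tB'=0$. Consequently
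$$A^2=\lambda^{-2}B'^2+(\lambda^{-1}b_t-1)^2 .$$
If $\omega$ is the component of degree $m-1$ of a section $u$ over this slice, then
$$|Au|_t^2\ge|(\lambda^{-1}b_t-1)\omega|_t^2+|u-\omega|_t^2.\tag{3.4}$$

**Step 2: comparison with the fixed metric.** Write $J=[c-h,c+h]$. By (3.1), there is $\delta>0$, independent of $t$, such that $\|H_t-c\|\le h-\delta$ in degree $m-1$.

The operator $b'=\lambda^{-1}b(1-E)$ is self-adjoint for $g$ and has no spectrum in the interior of $J$. So $|(b'-c)\omega|_0\ge h|\omega|_0$, and
$$\delta|\omega|_0\le|(b'-H_t)\omega|_0\le|H_t(\lambda^{-1}b_t-1)\omega|_0+(c+h)|E\omega|_0 .$$
Combine this with (3.4) and integrate over $t$. We obtain a constant $C_0$, independent of $\lambda$ and $\theta$, with
$$\|s\|^2\le C_0\big(\|As\|^2+\|Es\|^2\big).\tag{3.5}$$

**Step 3: the commutator.** Put $R=d\star_t-\star_td$. This operator is symmetric. Also $\|Rs\|=\|Bs\|$, because $d\star_t$ and $\star_td$ have orthogonal ranges. Since $d$ does not depend on $t$,
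$$2[\nabla,B]=\star_t[Z,d]+[Z,d]\star_t=ZR+RZ .$$
With $z=\sup\|Z\|$, this gives $|\langle[\nabla,B]s,s\rangle|\le z\|Bs\|\,\|s\|$. The bound is homogeneous in $B$, which is what makes the constants independent of $\lambda$. Using $\|\lambda^{-1}Bs\|\le\|As\|+\|s\|$ and (3.5), we get
$$|\langle[\nabla,A]s,s\rangle|\le z\big(\|As\|^2+2\|s\|^2\big)\le z(1+2C_0)\big(\|As\|^2+\|Es\|^2\big).$$

Choose $\epsilon\in(0,1]$ with $\epsilon z(1+2C_0)\le\frac12$. The identity
$$\|P^\pm s\|^2=\epsilon^2\|\nabla s\|^2+\|As\|^2\mp\epsilon\langle[\nabla,A]s,s\rangle$$
then yields
$$\epsilon^2\|\nabla s\|^2+\tfrac12\|As\|^2\le\|P^\pm s\|^2+\tfrac12\|Es\|^2 .$$
Together with (3.5) and $\partial_t=\nabla-\frac12Z$, this proves (3.3). If $f$ is an isometry, then $H_t=1$ and $Z=0$, which gives the last assertion. ∎

**Proof of Theorem A.** Since $\operatorname{Spec}b$ is closed, (W) lets us choose $\lambda$ and $J$ so that $E=0$ for every $\theta$. Then (3.3) gives $\mathbf P_\theta^2\ge C_1^{-1}$. By (I4) and (3.2), $\operatorname{Ind}D_Y=0$. Applying $\mu$ to (2.1) proves the first assertion.

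If $\mu$ is rationally injective, then $\Delta(Y)$ vanishes rationally. In (I2), cap with the inverse of the Todd class and separate the degrees. This gives $r_*(L_j(\mathcal F)\cap[Y])=0$ for every $j$. Since $L(TY)=L(\mathcal F)\cup r^*L(\tau)$, all higher signatures of $Y$ vanish. So those of $X_\phi$ and $X_\psi$ agree. ∎

**Example 3.2.** Let $\hat F=\mathbb R^2\times\mathbb R/\mathbb Z$, with oriented orthonormal coframe $dx,\ dy,\ \vartheta=dz+x\,dy$. Let $\mathbb Z^2$ act by $(x,y,z)\mapsto(x+1,y,z-y)$ and $(x,y,z)\mapsto(x,y+1,z)$. The quotient is the Heisenberg manifold, and $\hat F$ equivariantly bounds $\mathbb R^2\times D^2$.

On forms independent of $z$,
$$b(p\,dx+q\,dy+h\vartheta)=h_y\,dx-h_x\,dy+(q_x-p_y+h)\vartheta .$$
At frequency $\xi\in\mathbb R^2$, the eigenvalues are $0$ and $\frac12\big(1\pm\sqrt{1+4|\xi|^2}\big)$.

On the Fourier mode $e^{2\pi ilz}$ with $l\neq0$, Cartan's formula reads $2\pi il\,\omega=d\iota_{\partial_z}\omega+\iota_{\partial_z}d\omega$. Pairing with $\omega\perp\ker d$ gives $\|d\omega\|\ge2\pi\|\omega\|$. Hence
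$$\operatorname{Spec}b=(-\infty,0]\cup[1,\infty).$$
So (W) holds for every $f$. Conditions (G) and (L) fail for every invariant metric, since $d$ does not have closed range on $1$-forms. Taking the product with any closed oriented $\mathbb Z^2$-manifold $T$ gives foliated examples.

## 4. Proof of Theorem B

By multilinearity, we may assume that the $a_j$ are homomorphisms $\Gamma\to\mathbb Z$. Write $\vec a=(a_1,\dots,a_k)$. We may also assume $k\equiv2m\pmod 4$, since otherwise both signatures vanish for degree reasons.

Using a partition of unity, choose a smooth map $w:\hat Y\to\mathbb R^k$ with $w(y\gamma)=w(y)+\vec a(\gamma)$. Its differential is invariant, hence bounded. Let $d_F$ be the differential along the fibres of $\hat F$, and put
$$W=1+\sum_j\sup\big(|\lambda|^{-1}|d_Fw_j|_{g_t}+|\partial_tw_j|\big).$$
Then $\sum_j\|[\mathbf P,w_j]\|\le W$. We will prove
$$|\operatorname{sign}_\nu(Y;a)|\le C\,W^k\,\mathcal N(\lambda J),\tag{4.1}$$
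where $C$ depends only on $k$, on $C_1$, and on the constants comparing $\|\cdot\|$ with $\|\cdot\|_0$.

**Step 1: an index.** Let $x$ be the coordinate on $\mathbb T^k=\mathbb R^k/\mathbb Z^k$. Let $\Gamma$ act on the trivial line bundle over $\hat Y\times\mathbb T^k$ by
$$(y,x,\zeta)\gamma=(y\gamma,\,x,\,e^{-2\pi i\vec a(\gamma)\cdot x}\zeta).$$
The connection $d+2\pi i\sum w_j\,dx_j$ is invariant. Its Chern character form is $\exp(-\sum dw_j\wedge dx_j)$.

Let $c_1,\dots,c_k$ be anticommuting odd self-adjoint involutions of the graded spinor space $\mathbb C^{2^{k/2}}$. Define
$$v_j=\frac1{2\pi i}\partial_{x_j}+w_j,\qquad\eta=\frac1{2C_1W},\qquad Q=\mathbf P\hat\otimes1+\eta\sum_jv_j\hat\otimes c_j .$$
Thus $Q$ is the product of $\mathbf P$ with a rescaled Dirac operator of $\mathbb T^k$, twisted by the line bundle.

We apply Connes' measured index theorem ([Co, I.5 and III.7], [GL]; for $T$ a point, [At]). It states that $\dim_\nu\ker Q^+-\dim_\nu\ker Q^-$ is the pairing of the leafwise Atiyah–Singer class with the Ruelle–Sullivan class. Using (3.2) and integrating over $\mathbb T^k$, this pairing equals $\pm2^{k/2-1}\operatorname{sign}_\nu(Y;a)$. It therefore suffices to bound $\dim_\nu\ker Q$.

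**Step 2: estimates on the kernel.** The $v_j$ commute with each other. Writing $|v|^2=\sum v_j^2$, we have
$$Q^2=\mathbf P^2+\eta^2|v|^2+\eta\sum_j[\mathbf P,w_j]\hat\otimes c_j .$$
So compactly supported smooth sections satisfy
$$\|\mathbf Ps\|^2+\eta^2\big\||v|s\big\|^2\le\|Qs\|^2+\eta W\|s\|^2 .$$
These sections form a core for $Q$. Hence this inequality and (3.3) extend to the domain of $Q$.

For $s\in\ker Q$ we get $\|\mathbf Ps\|^2\le\|s\|^2/(2C_1)$, and then
$$\tfrac12\|s\|^2+\|\partial_ts\|^2\le C_1\|Es\|^2,\qquad\big\||v|s\big\|^2\le2C_1W^2\|s\|^2 .$$

From now on we use the inner product of $\|\cdot\|_0$. This does not change von Neumann dimensions, and it makes $E$ an orthogonal projection. There is a constant $C_2\geq1$ such that all $s\in\ker Q$ satisfy
$$\|s\|_0\le C_2\|Es\|_0,\qquad\|\partial_ts\|_0\le C_2\|s\|_0,\qquad\big\||v|s\big\|_0\le C_2W\|s\|_0.\tag{4.2}$$

**Step 3: counting.** Divide $[-\frac12,\frac12]$ into $\ell=\lceil4C_2^2\rceil$ equal intervals. Let $\Pi$ be the orthogonal projection that averages in $t$ over each interval. It commutes with $E$. Let $\chi$ be the spectral projection of $|v|$ for $[0,R_0]$, where $R_0=4C_2^2W$. All three projections are equivariant.

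For $s\in\ker Q$, the Poincaré inequality and (4.2) give
$$\|s-\Pi s\|_0\le\frac{\|\partial_ts\|_0}{\ell}\le\frac{\|s\|_0}{4C_2},\qquad\|s-\chi s\|_0\le\frac{\||v|s\|_0}{R_0}\le\frac{\|s\|_0}{4C_2}.$$
Therefore $\|E\Pi\chi s\|_0\ge\|s\|_0/(2C_2)$. If $p$ is the projection onto $\ker Q$, this says $p\le4C_2^2\,p\chi E\Pi\chi p$. Taking traces,
$$\dim_\nu\ker Q\le4C_2^2\operatorname{tr}_\nu(\chi E\Pi\chi).$$

Expand in the Fourier modes $e^{2\pi in\cdot x}$, $n\in\mathbb Z^k$. On the $n$-th mode, $\chi$ is multiplication by the indicator function $\chi_n$ of $\{y:|w(y)+n|\le R_0\}$. Pointwise, $\sum_n\chi_n\le(2R_0+1)^k$. With $\Omega$ a fundamental domain in $\hat Y$, we obtain
$$\operatorname{tr}_\nu(\chi E\Pi\chi)=2^{k/2}\int_T\sum_n\operatorname{Tr}\big(E\Pi\,\chi_n1_\Omega\,E\Pi\big)\,d\nu\le2^{k/2}(2R_0+1)^k\cdot2\ell\,\mathcal N(\lambda J).$$
The factor $2\ell$ counts the two copies of $\Lambda$ and the $\ell$ intervals. This proves (4.1).

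**Step 4: conclusion.** For $|\lambda|\le1$ we have $W\le C|\lambda|^{-1}$. So (4.1) and the bordism of §2 give the stated inequality. The $\liminf$ criterion follows because $\lambda J\subset(0,\lambda\max J]$ for $\lambda>0$.

Now suppose $f$ is an isometry, and put $q=\lceil|\lambda|^{-1}\rceil$. The mapping torus $Y_q$ of $f^q$ is a $q$-fold cover of $Y$, via $t\mapsto qt$. Pulling back $w$ multiplies $\partial_tw$ by $q$ and leaves $\sup|d_Fw_j|$ unchanged. So $W\le C|\lambda|^{-1}$ still holds on $Y_q$. By the last assertion of Proposition 3.1, the constant in (4.1) is the same for all $q$. Hence
$$q\,|\operatorname{sign}_\nu(Y;a)|=|\operatorname{sign}_\nu(Y_q;a)|\le C|\lambda|^{-k}\mathcal N(\lambda J),$$
which gives the exponent $k-1$.

For sharpness, let $k=2m$ and apply Example 2.1 to the flat torus $V=\mathbb R^{k-1}/\mathbb Z^{k-1}$. By Fourier transform, $\mathcal N((0,\lambda])$ is a constant multiple of $\lambda^{k-1}$. The higher signatures of $X_\phi$ and $X_\psi$ for the top class of $\mathbb Z^k$ are $0$ and $\pm1$. ∎

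## 5. Proof of Theorem C

It is known that rational injectivity of $\mu$ forces zero into the spectrum of a manifold with a nonzero higher signature [Lo, Proposition 19]. The key step here is a converse in the middle degree.

**Proposition 5.1.** *Let $\Gamma$ be finitely generated, and suppose that $\mu:K_1(B\Gamma)\to K_1(C^*_r\Gamma)$ is not rationally injective. Then there is a closed spin manifold $V^{2n+1}\to B\Gamma$ with a nonzero higher signature such that the Laplacian on $L^2\Omega^n(\hat V)$ is invertible.*

Let $\mathcal A=C_r^*(\Gamma;\mathbb R)$. Since $\frac12\in\mathcal A$, its quadratic and symmetric $L$-groups agree. We use the groups defined by free modules; rationally they agree with the projective ones. We need three known facts.

**(S1)** ([LLK, Introduction]; see also [LN, Theorem D].) For each $q$ modulo $4$ there is a linear map
$$\mathsf A_q:\bigoplus_{i\equiv q\ (4)}H_i(B\Gamma;\mathbb Q)\to L_q(\mathcal A)\otimes\mathbb Q$$
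that sends $r_*(L(V)\cap[V])$ to the symmetric signature of $V$. It is isomorphic to the rationalized real assembly map $KO_q(B\Gamma)\to KO_q(\mathcal A)$.

**(S2)** ([R1].) The symmetrization of the surgery obstruction of a degree-one normal map $V\to U$ is the difference of the symmetric signatures of $V$ and $U$.

**(S3)** ([R2, Chapter 12], [Wa, §6].) Let $n\ge2$, $e=(-1)^n$ and $\pi=\pi_1U$. A degree-one normal map $V^{2n+1}\to U$ is normally bordant to an $n$-connected one. Its obstruction is then represented by a *kernel formation* over $\mathbb Z\pi$. This is a pair of Lagrangians
$$P\quad\text{and}\quad\operatorname{im}\begin{pmatrix}\gamma\\\delta\end{pmatrix}$$
in the $e$-hyperbolic form on $P\oplus P^*$, with $P$ free. We denote it by $(\gamma,\delta)$. It may be stabilized by trivial formations $(0,1)$.

The complex $C_*(\tilde V)$ is chain equivalent to the sum of $C_*(\tilde U)$ and the two-term complex $\delta$ in degrees $n+1,n$. For any matrices $j,\beta$ over $\mathbb Z\pi$ of compatible sizes, surgeries on $n$-spheres produce a normally bordant $n$-connected map for which $\delta$ is replaced by
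$$\delta(j,\beta)=\begin{pmatrix}\delta&-ej^*\\j\gamma&\beta-e\beta^*\end{pmatrix}.$$

*Proof of Proposition 5.1.* Rationally, $K_1=KO_1\oplus KO_3$, compatibly with assembly. So (S1) gives an odd $q$ and a class $x\neq0$ with $\mathsf A_q(x)=0$.

**Step 1: a normal map realizing $x$.** Choose a finite connected simplicial complex $\Sigma\to B\Gamma$ that carries $x$ and is surjective on $\pi_1$. Choose $n>\max(\dim\Sigma,2)$ with $2n+1\equiv q\pmod4$. Let $U$ be the double of a smooth regular neighbourhood of $\Sigma$ in $\mathbb R^{2n+1}$.

Then $U$ is stably parallelizable and has a handle decomposition with no handles of index $n$ or $n+1$. It retracts onto $\Sigma$. This defines a map $r:U\to B\Gamma$ that is surjective on $\pi_1$ and has $r_*[U]=0$.

Lift $x$ to $H_*(\Sigma;\mathbb Q)\subset H_*(U;\mathbb Q)$, and let $y$ be its Poincaré dual. The components of $y$ have degrees divisible by $4$ and greater than $n+1$. In particular, $y^2=0$.

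The homomorphism
$$\log L:\widetilde{KO}(U)\to\bigoplus_{i>0}H^{4i}(U;\mathbb Q)$$
is a rational isomorphism. This is because the Pontryagin character is one, and every coefficient of positive even degree in $\log(u/\tanh u)$ is nonzero. Moreover, the group $J(U)$ is finite. So there is a stably fibre homotopy trivial bundle $\xi$ with $L(\xi)=1+Ny$ for some integer $N>0$.

Transversality gives a degree-one normal map $h:V\to U$ with $TV$ stably isomorphic to $h^*\xi$. Then
$$r_*h_*(L(V)\cap[V])=Nx\neq0.\tag{5.1}$$

By (S1) and (S2), the image of the surgery obstruction in $L_{2n+1}(\mathcal A)$ is torsion. Replace $h$ by a connected sum of copies of itself, in both source and target, so that this image is zero. This multiplies $N$ by a positive integer. The new $U$ still has no handles of index $n$ or $n+1$, and $\pi_1U\to\Gamma$ is still onto. Make $h$ $n$-connected, with kernel formation $(\gamma,\delta)$.

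**Step 2: a surgery over $\mathcal A$.** We find $j,\beta$ over $\mathcal A$ such that $\delta(j,\beta)$ is invertible.

The formation is zero in $L_{2n+1}(\mathcal A)$. So, after adding a trivial formation and a boundary $(1,\kappa_0)$ with $\kappa_0=-e\kappa_0^*$, its two Lagrangians have a common Lagrangian complement. Absorb the trivial formation into $(\gamma,\delta)$, and write $\bar\gamma=\gamma\oplus1$ and $\bar\delta=\delta\oplus\kappa_0$.

A Lagrangian complement to the first Lagrangian is a graph $\{(\kappa u,u)\}$ with $\kappa=-e\kappa^*$. It is complementary to the second exactly when $\bar\gamma-\kappa\bar\delta$ is invertible. A row operation then shows that
$$\begin{pmatrix}\bar\delta&-e\\\bar\gamma&-e\kappa\end{pmatrix}=\begin{pmatrix}\delta&0&-e&0\\0&\kappa_0&0&-e\\\gamma&0&-e\kappa_{11}&-e\kappa_{12}\\0&1&-e\kappa_{21}&-e\kappa_{22}\end{pmatrix}$$
is invertible. This matrix is $\delta(j,\beta)$, where $j=(0,1,0)^{\mathsf T}$ and $\beta$ is half of the lower right $3\times3$ block.

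**Step 3: a surgery over $\mathbb Z\pi$.** Invertibility is an open condition, and $\mathbb Q\Gamma$ is dense in $\mathcal A$. So we may take $j$ and $\beta$ over $\mathbb Q\Gamma$. For every positive integer $l$,
$$\delta(lj,l^2\beta)=\begin{pmatrix}1&0\\0&l\end{pmatrix}\delta(j,\beta)\begin{pmatrix}1&0\\0&l\end{pmatrix}.$$
We may therefore clear denominators and keep invertibility over $\mathcal A$.

Lift the resulting matrices from $\mathbb Z\Gamma$ to $\mathbb Z\pi$, and perform the surgeries of (S3). Call the result $h:V\to U$ again. Normal bordism preserves (5.1). The manifold $V$ is spin, since its stable tangent bundle is pulled back from a fibre homotopy trivial bundle.

The $\mathcal A$-chain complex of $V$ is now chain equivalent to that of $U$, which can be taken to be zero in degrees $n$ and $n+1$. Hence the cellular $\ell^2$-cochain complex of $\hat V$ is exact in these two degrees. So its reduced cohomology vanishes in degree $n$, and the differentials into and out of degree $n$ have closed range.

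These properties pass to the $L^2$ de Rham complex, by the theorems of Dodziuk and Efremov [Lü, Theorems 1.59 and 2.68]. Together they say that the Laplacian on $L^2\Omega^n(\hat V)$ is invertible. ∎

**Proof of Theorem C.** By the Künneth formula, the assembly map of $\Gamma\times\mathbb Z$ in either degree is the direct sum of the assembly maps of $\Gamma$ in degrees $0$ and $1$. So (1) passes to $\Gamma\times\mathbb Z^2$, and Theorem A gives (2). Since (L) implies (W), statement (2) implies (3).

Suppose (1) fails. Then the assembly map of $\Gamma\times\mathbb Z$ is not rationally injective in degree $1$. Take $V^{2n+1}\to B(\Gamma\times\mathbb Z)$ from Proposition 5.1, and apply Example 2.1 with $m=n+1$.

The hypersurface $\hat F$ is a disjoint union of isometric copies of $\hat V$, so (L) holds. Both glued manifolds are the spin manifold $V\times S^1$. All higher signatures of $X_\phi$ vanish, while some higher signature of $X_\psi$ does not. So (3) fails. ∎

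## References

* [An] P. Antonini, *The Atiyah Patodi Singer signature formula for measured foliations*, arXiv:0901.0143.
* [At] M. Atiyah, *Elliptic operators, discrete groups and von Neumann algebras*, Astérisque 32–33 (1976).
* [APS] M. Atiyah, V. Patodi, I. Singer, *Spectral asymmetry and Riemannian geometry I*, Math. Proc. Cambridge Philos. Soc. 77 (1975).
* [AW] S. Azzali, C. Wahl, *Spectral flow, index and the signature operator*, arXiv:0911.2862.
* [Ch] P. Chernoff, *Essential self-adjointness of powers of generators of hyperbolic equations*, J. Funct. Anal. 12 (1973).
* [Co] A. Connes, *Noncommutative Geometry*, Academic Press, 1994.
* [CS] A. Connes, G. Skandalis, *The longitudinal index theorem for foliations*, Publ. RIMS 20 (1984).
* [FW] M. Farber, S. Weinberger, *On the zero-in-the-spectrum conjecture*, Ann. of Math. 154 (2001).
* [GL] A. Gorokhovsky, J. Lott, *Local index theory over étale groupoids*, J. Reine Angew. Math. 560 (2003).
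* [Gr] M. Gromov, *Positive curvature, macroscopic dimension, spectral gaps and higher signatures*, in Progr. Math. 132, Birkhäuser, 1996.
* [HRS] N. Higson, J. Roe, T. Schick, *Spaces with vanishing $\ell^2$-homology and their fundamental groups*, Geom. Dedicata 87 (2001).
* [LN] M. Land, T. Nikolaus, *On the relation between K- and L-theory of $C^*$-algebras*, Math. Ann. 371 (2018).
* [LLP] E. Leichtnam, J. Lott, P. Piazza, *On the homotopy invariance of higher signatures for manifolds with boundary*, J. Differential Geom. 54 (2000).
* [LLK] E. Leichtnam, W. Lück, M. Kreck, *On the cut-and-paste property of higher signatures of a closed oriented manifold*, Topology 41 (2002).
* [LP] E. Leichtnam, P. Piazza, *Cut-and-paste on foliated bundles*, arXiv:math/0407401.
* [Lo] J. Lott, *The zero-in-the-spectrum question*, Enseign. Math. 42 (1996).
* [Lü] W. Lück, *$L^2$-Invariants: Theory and Applications to Geometry and K-Theory*, Springer, 2002.
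* [Lu] G. Lusztig, *Novikov's higher signature and families of elliptic operators*, J. Differential Geom. 7 (1972).
* [MTW] F. Manin, B. Tshishiku, S. Weinberger, *Morse complexity of homology classes*, arXiv:2607.20259.
* [O] *What the Machine Invented: Mining New Mathematical Instruments from OpenAI's October 2026 Release of AI-Generated Mathematics*, arXiv:2610.17090.
* [R1] A. Ranicki, *The algebraic theory of surgery II*, Proc. London Math. Soc. 40 (1980).
* [R2] A. Ranicki, *Algebraic and Geometric Surgery*, Oxford University Press, 2002.
* [Wa] C. T. C. Wall, *Surgery on Compact Manifolds*, 2nd ed., AMS, 1999.
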